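\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\HFL}{\mathcal{HFL}}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frt}{\mathfrak t}
\newcommand{\xs}{\mathbf x}
\newcommand{\ys}{\mathbf y}
\newcommand{\ws}{\mathbf w}
\newcommand{\zs}{\mathbf z}
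\newcommand{\bn}{\mathbf n}
\newcommand{\bfs}{\mathbf s}
\newcommand{\as}{\boldsymbol\alpha}
\newcommand{\bs}{\boldsymbol\beta}
\newcommand{\gs}{\boldsymbol\gamma}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\spinc}{\mathrm{Spin}^c}

\title{Dual knot formula and colored Floer homology of satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the colimit of link Floer homology under full twists along any unknot that algebraically links the given link. It is the link Floer homology, in $S^1\times S^2$, of the link together with the dual knot of the twisting circle. We deduce a formula for the colored Floer homology of satellites. This extends Zhang's theorem from parallel cables to all patterns of nonzero winding number, from one color to all $n$ colors, and from knots to links. We also prove the two stabilization conjectures of Alishahi--Gorsky--Liu and answer their question on finite generation.
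\end{abstract}

\maketitle

\section{Introduction}

Inserting many full twists into a link has a stabilizing effect on its Floer homology. Hedden found this for cable knots \cite{Hed05,Hed09}, and Lambert-Cole for twists on two strands \cite{LC}. Azarpendar proved that the extremal groups of $\widehat{HFK}$ stabilize in every twist family of knots with nonzero winding number \cite{Aza}.

Stable groups of this kind underlie the colored versions of knot Floer homology of Cooper and DeYeso \cite{CD} and of Alishahi, Gorsky, and Liu \cite{AGL}. The latter define $\cH_n(K)$ as a colimit of the full link Floer homologies of the cables $K_{n,nm}$. For L-space knots they prove
\begin{equation}\label{eq:zhang}
\cH_n(K)\cong\HFL(K)\otimes_{\F[\sU,\sV]}\cA_n^{\mathrm{col}},
\end{equation}
where $\cA_n^{\mathrm{col}}=\F[\sA,\sV_1,\dots,\sV_n]$ is the colored homology of the unknot. Zhang recently proved \eqref{eq:zhang} for every knot \cite[Theorem~3]{Zha}, by calculating the bordered module of the pattern consisting of $n$ parallel strands. Here we determine the colimit for an arbitrary link, by a method that does not require the bordered module of a pattern.

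\subsection{The dual knot formula}
Let $L=K_1\cup\dots\cup K_\ell\subset S^3$ be an oriented link, and let $M$ be an unknot disjoint from $L$, bounding a disk $D$. Put
\[
n_i=\lk(K_i,M),\qquad \bn=(n_1,\dots,n_\ell),\qquad n=n_1+\dots+n_\ell .
\]
Throughout, we orient the components so that $n_i\ge0$, and we assume $n\ge1$. There is no condition on the geometric intersections of $L$ with $D$. Let $L_m$ be the result of $m$ positive full twists along $D$. A $(-1)$-framed $2$-handle attached along $M$ induces maps
\[
\phi_j\colon\HFL(L_m)\longrightarrow\HFL(L_{m+1}),\qquad j\in\Z,
\]
one for each $\spinc$ structure. They are linear over $R_\ell=\F[\sU_1,\sV_1,\dots,\sU_\ell,\sV_\ell]$, where $\F=\Z/2$. For a \emph{color} $k\in\{0,\dots,n-1\}$, set
\[
\cH^k_M(L)=\varinjlim\bigl[\HFL(L_0)\xrightarrow{\phi_k}\HFL(L_1)\xrightarrow{\phi_k}\cdots\bigr].
\]
We \emph{normalize} the gradings of $\HFL(L_m)$ by subtracting $m$ times the degree of $\phi_k$. If $k=0$ and each component meets $D$ once, this colimit is the invariant $\cH_D(L)$ of \cite{AGL}. In particular, $\cH_n(K)=\cH^0_M(K_{n,0})$. The other colors are proposed in \cite[Remark~1.9]{AGL}.

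Zero surgery on $M$ gives $Y=S^1\times S^2$, in which $D$ closes up to a sphere $S$. Let $M^*\subset Y$ be the core of the surgery solid torus, oriented so that $M^*\cdot S=-1$, and let $L^*=L\cup M^*$. We write $\sA$ and $\sB$ for the $\sU$- and $\sV$-variables of $M^*$, and set
\[
\Lambda=\F[\sA,\sB],\qquad q_j=\sA^{j(j+1)/2}\,\sB^{j(j-1)/2}\in\Lambda .
\]
Let $\frt_k$ be the $\spinc$ structure on $Y$ with $\langle c_1(\frt_k),[S]\rangle=2k$.

\begin{theorem}\label{thm:dual}
There are $R_\ell$-linear maps $\Psi_m\colon\HFL(L_m)\to\HFL(Y,L^*,\frt_k)$ satisfying $\Psi_{m+1}\circ\phi_{k+j}=q_j\Psi_m$ for all $j\in\Z$. They induce a graded isomorphism
\[
\cH^k_M(L)\cong\HFL(S^1\times S^2,\,L\cup M^*,\,\frt_k).
\]
Moreover, there is a constant $\kappa$, independent of $m$, such that $\Psi_m$ is an isomorphism in all normalized degrees with $\gr_{\ws}-\frac{2k+1}{n}A>\kappa-\frac m2$. Here $A$ is the total Alexander grading.
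\end{theorem}

Thus the colimit is the homology of one finitely generated complex over $R_\ell[\sA,\sB]$. The two extra variables act as $\sA=\phi_{k+1}/\phi_k$ and $\sB=\phi_{k-1}/\phi_k$. For $k=0$, the first is the operator $\sA$ of \cite{AGL}.

\begin{theorem}\label{thm:stable}
\begin{enumerate}
\item Suppose that every $n_i$ is positive. For each color $k$ and each normalized Alexander multi-degree $\bfs$, the map $\phi_k\colon\HFL(L_m,\bfs)\to\HFL(L_{m+1},\bfs)$ is an isomorphism for all sufficiently large $m$.
\item The module $\cH^k_M(L)$ is finitely generated over $R_\ell[\sA,\sB]$. If all intersections of $L$ with $D$ are positive, then $\cH^0_M(L)$ is finitely generated over $R_\ell[\sA]$.
\end{enumerate}
\end{theorem}

Part (1) proves Conjectures~1.3 and~1.11 of \cite{AGL}, which are the cases $k=0$ with each component meeting $D$ once, and with $L=K_{n,r}$, respectively. In the first case the groups were known to be abstractly isomorphic \cite[Theorem~1.2]{AGL}. Part (2) shows that $\cH_D(L)$ is finitely generated over $\cA^{\mathrm{col}}_n$, which answers \cite[Problem~1.14]{AGL}.

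\subsection{Colored Floer homology of satellites}
The pair $(L,M)$ is the same thing as a pattern $P$ in a solid torus with meridian $M$ and total winding number $n$. We write $\cH^k(P)$ for $\cH^k_M(L)$, and $\cH^k(P(K))$ for the colimit obtained by twisting the satellite $P(K)$ along the meridian of the companion solid torus. Identify the coefficient ring $\F[\sU,\sV]$ of the companion with $\Lambda$ by $\sU=\sA$ and $\sV=\sB$.

Two families of $R_\ell\otimes\Lambda$-algebras will appear. Write $\sV^{\bn}=\sV_1^{n_1}\cdots\sV_\ell^{n_\ell}$. When all $n_i$ are positive, let
\[
\cA_{\bn}=\F[\sA,\sV_1,\dots,\sV_\ell],\qquad \sB=\sV^{\bn},\qquad \sU_i=\sA\,\sV^{\bn}/\sV_i .
\]
For $0\le k\le n-1$, let $\cA_{n,k}\subset\F[U^{\pm1},\sV_1^{\pm1},\dots,\sV_n^{\pm1}]$ be the subring generated by
\[
\sV_i,\qquad \sU_i=U/\sV_i,\qquad \sA=U^{k+1}/(\sV_1\cdots\sV_n),\qquad \sB=U/\sA .
\]
Note that $\cA_{(1,\dots,1)}=\cA_{n,0}=\cA_n^{\mathrm{col}}$.

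\begin{theorem}\label{thm:satellite}
For every knot $K\subset S^3$, every pattern $P$ with $n\geq 1$, and every color $k$, there is an isomorphism of $R_\ell[\sA,\sB]$-modules
\[
\cH^k(P(K))\cong H_*\bigl(\CFL(K)\otimes_\Lambda\CFL(S^1\times S^2,P^*,\frt_k)\bigr).
\]
If $\cH^k(P)$ is free over $\Lambda$, the right side is $\HFL(K)\otimes_\Lambda\cH^k(P)$. Freeness holds in the following two cases.
\begin{enumerate}
\item If $P$ is the closure of any $n$-strand braid, with cycle lengths $n_1,\dots,n_\ell$, then
\[
\cH^0(P(K))\cong\HFL(K)\otimes_{\F[\sU,\sV]}\cA_{\bn}.
\]
\item If $P$ consists of $n$ parallel strands, then for every color $k$,
\[
\cH^k(K_{n,0})\cong\HFL(K)\otimes_{\F[\sU,\sV]}\cA_{n,k}.
\]
\end{enumerate}
\end{theorem}

Zhang's theorem is the case common to (1) and (2). Case (1) includes the limits of the cables $K_{n,nm+r}$ for every $r$. It shows that, in color $0$, the limit depends on a braid only through the cycle type of its permutation. One can also color the components of a link independently.

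\begin{theorem}\label{thm:links}
Let $J=J_1\cup\dots\cup J_r\subset S^3$ be a link. For each $i$, choose a pattern $P_i$ and a color $k_i$ such that $\cH^{k_i}(P_i)$ is free over $\Lambda$. The colimit of the link Floer homology of $P_1(J_1)\cup\dots\cup P_r(J_r)$ under twisting along all $r$ meridians, with connecting maps $\phi_{k_1},\dots,\phi_{k_r}$, is isomorphic to
\[
\HFL(J)\otimes_{R_r}\bigl(\cH^{k_1}(P_1)\otimes_\F\dots\otimes_\F\cH^{k_r}(P_r)\bigr).
\]
\end{theorem}

The proofs start from the observation that $m$ full twists amount to $m$-surgery on $M^*$. Theorem~\ref{thm:dual} is therefore a large surgery formula for a homologically essential knot, and we use the winding region and small triangles of Ozsv\'ath--Szab\'o \cite{OSknots} and Rasmussen \cite{Ras}. Their argument isolates the useful generators by a choice of $\spinc$ structure on the surgered manifold. Here that manifold is always $S^3$, and we isolate them by a grading estimate instead. For a satellite, the light bulb trick in $S^1\times S^2$ then moves the companion from the pattern onto $M^*$, so that the satellite operation becomes a connected sum.

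Theorem~\ref{thm:dual} has two further antecedents. Etnyre, Vela-Vick, and Zarev express $HFK^-$ as a colimit of sutured Floer groups \cite{EVZ}, and Rozansky uses infinite twists to define Khovanov homology in $S^1\times S^2$ \cite{Roz}.

\begin{Remark}
We do not treat winding number zero, and $\kappa$ is not computed. For finite $m$ we determine $\HFL(L_m)$ only in a range of degrees, so our results do not replace the finite cabling formula \cite[Theorem~1]{Zha}. No result of \cite{Zha} is used in the proofs.
\end{Remark}

\subsection*{Outline}
Sections~\ref{sec:alg} and~\ref{sec:floer} collect the algebra and the Floer theory that we need. We construct $\Psi_m$ in Section~\ref{sec:maps} and prove Theorem~\ref{thm:dual} in Section~\ref{sec:large}. Theorem~\ref{thm:stable} is proved in Section~\ref{sec:stable}. Section~\ref{sec:patterns} computes the two families of patterns, and Section~\ref{sec:satellite} completes the proofs of Theorems~\ref{thm:satellite} and~\ref{thm:links}.

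\section{Algebraic background}\label{sec:alg}

By a \emph{complex} over a polynomial ring we mean a free module with a linear endomorphism of square zero. The two lemmas of this section are standard.

\begin{lem}\label{lem:tensor}
An acyclic complex over a polynomial ring is contractible. If $C$ and $C'$ are complexes over $\Lambda$ and $H_*(C')$ is free, then the natural map $H_*(C)\otimes_\Lambda H_*(C')\to H_*(C\otimes_\Lambda C')$ is an isomorphism.
\end{lem}

\begin{proof}
If $C$ is acyclic, there is an exact sequence $0\to\ker\partial\to C\to\ker\partial\to0$. So $\ker\partial$ is a syzygy module of every order, and is projective. A splitting of the sequence gives a contraction. For the second claim, lift a basis of $H_*(C')$ to cycles. The resulting map $H_*(C')\to C'$ has contractible cone, so it remains a quasi-isomorphism after tensoring with $C$.
\end{proof}

Call a finitely generated complex \emph{negatively graded} if it has a $\Z$-grading $\gr$ and a $\mathbb Q$-grading $\delta$, both lowered by one by the differential, such that each variable has even $\gr$ and negative $\delta$. Then $\delta$ is bounded above, each $\delta$-degree is finite dimensional, and the graded Nakayama lemma applies.

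\begin{lem}\label{lem:nakayama}
Let $C$ be negatively graded, and let $I=(x_1,\dots,x_r)$ be generated by some of the variables.
\begin{enumerate}
\item If $H_*(C/I)$ is finite dimensional, then $H_*(C)$ is finitely generated over $\F[x_1,\dots,x_r]$.
\item If $H_*(C/I)$ lies in one parity of $\gr$, then $H_*(C)$ is free over $\F[x_1,\dots,x_r]$, with a homogeneous basis that projects to a basis of $H_*(C/I)$.
\end{enumerate}
\end{lem}

\begin{proof}
Induct on $r$. With $H=H_*(C)$, there is an exact sequence
\[
0\to H/x_1H\to H_*(C/x_1)\to\ker(x_1\colon H\to H)\to0,
\]
whose surjection reverses parity. In case (1), $H/x_1H$ is finitely generated over $\F[x_2,\dots,x_r]$, and we apply Nakayama's lemma. In case (2), $H_*(C/x_1)$ lies in one parity, so $H$ lies in the same parity by Nakayama's lemma. The kernel therefore vanishes, and a basis of $H/x_1H=H_*(C/x_1)$ over $\F[x_2,\dots,x_r]$ lifts to a basis of $H$.
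\end{proof}

\section{Link Floer complexes and full-twist maps}\label{sec:floer}

\subsection{Link Floer complex}
We follow \cite{ZemTQFT}. Each component $K_i$ has basepoints $w_i,z_i$, and a domain $\psi$ has weight $\wt(\psi)=\prod_i\sU_i^{n_{w_i}(\psi)}\sV_i^{n_{z_i}(\psi)}$. The $\spinc$ structure of a generator is taken with respect to $\ws$, and $\frs_{\ws}-\frs_{\zs}=PD[L]$. For links in $S^3$ we write
\[
\deg=(\gr_{\ws};A_1,\dots,A_\ell),\qquad A=\textstyle\sum_iA_i,\qquad\gr_{\zs}=\gr_{\ws}-2A .
\]
Thus $\deg\sU_i=(-2;-\mathbf e_i)$ and $\deg\sV_i=(0;\mathbf e_i)$, and for $\psi\in\pi_2(\xs,\ys)$ we have
\begin{equation}\label{eq:relative}
\deg\xs=\deg\ys+(\mu(\psi);0)+\deg\wt(\psi).
\end{equation}
We use the following known properties.

\begin{enumerate}
\item[(F1)] Decorated link cobordisms with $\spinc$ structures induce maps on $\CFL$. These are invariant under diffeomorphism and satisfy the composition law \cite[Theorems~A and~B]{ZemTQFT}. For a $2$-handle attached in the link complement, the map counts triangles in a strongly admissible triple subordinate to a bouquet.

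\item[(F2)] The products $\sU_i\sV_i$ are homotopic through linear homotopies. We denote their action on homology by $U$. Setting all $\sV_i=1$ recovers the multi-pointed complex $CF^-$ and its $2$-handle maps \cite{OSlinks,ZemTQFT}. For $L\subset S^3$, inverting the $\sV_i$ therefore turns $\HFL(L)$ into $\F[U,\sV_1^{\pm1},\dots,\sV_\ell^{\pm1}]$. We place its generator in $\gr_{\ws}=0$.

\item[(F3)] Let $O$ be a split unknot with variables $\sA,\sB$. Then $\CFL(L\sqcup O)$ is homotopy equivalent to the cone of $\sA\sB+\sU_1\sV_1$ on $\CFL(L)[\sA,\sB]$, and the birth of $O$ induces the inclusion of the target of the cone \cite[Proposition~6.5]{OSlinks}, \cite{ZemTQFT}.

\item[(F4)] If $(Y_1,L')$ and $(Y_2,L'')$ are summed along components that both carry the variables $\sA,\sB$, then the connected sum cobordism induces a homotopy equivalence
\[
\CFL(Y_1,L',\frs_1)\otimes_\Lambda\CFL(Y_2,L'',\frs_2)\simeq\CFL(Y_1\#Y_2,L'\#L'',\frs_1\#\frs_2).
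\]
See \cite[Theorem~11.1]{OSlinks} and \cite[Proposition~5.1]{ZemSum}. The latter is phrased for knots. Its proof uses relations among decorated cobordisms in which any further components are carried along as product annuli.
\end{enumerate}

\subsection{Full-twist maps}
Let $W_m\colon(S^3,L_m)\to(S^3,L_{m+1})$ be the cobordism given by a $(-1)$-framed handle along $M$, with the product decoration on $L_m\times[0,1]$. Let $E\in H_2(W_m)$ be the generator that has intersection number $n_i$ with $K_i\times[0,1]$. Then $\phi_j$ is the map of the $\spinc$ structure with $\langle c_1,E\rangle=2j+1$. The grading formulas \cite[Theorem~1.4]{ZemGr} give
\begin{equation}\label{eq:degphi}
\deg\phi_j=\bigl(-j(j+1);(\tfrac{n-1}2-j)\bn\bigr),\qquad\gr_{\zs}(\phi_j)=-(n-j)(n-j-1).
\end{equation}
By (F2) and the blow-up formula \cite{OStri}, after inverting the $\sV_i$ the map $\phi_j$ is $U^{j(j+1)/2}$ times an isomorphism. Suppose in particular that $L$ is an unknot with variables $\sA,\sB$ and that $M$ is its meridian. Then $\phi_j\colon\Lambda\to\Lambda$ is nonzero, and \eqref{eq:degphi} forces
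\begin{equation}\label{eq:unknot}
\phi_j(1)=q_j .
\end{equation}

\subsection{Gradings for the dual knot}
From now on a color $k$ is fixed, and $\cC=\CFL(Y,L^*,\frt_k)$. The basepoints of $M^*$ are denoted by $w_*,z_*$. Define
\[
\deg\sA=(-2k-2;-\bn),\qquad\deg\sB=(2k;\bn),\qquad\delta=\gr_{\ws}-\tfrac{2k+1}{n}A .
\]
The grading $\delta$ is the $t$-modified grading of \cite{OSSups}, at $t=(2k+1)/n$. Since $0<t<2$, both $\delta(\sU_i)=t-2$ and $\delta(\sV_i)=-t$ are negative. Also
\begin{equation}\label{eq:degq}
\delta(\sA)=\delta(\sB)=-1,\qquad\deg q_j=\bigl(-j(j+2k+1);-j\bn\bigr),\qquad\delta(q_j)=-j^2 .
\end{equation}

\begin{lem}\label{lem:grading}
Equation \eqref{eq:relative} defines a relative grading on $\cC$, for which $\cC$ is negatively graded. The homology of $\cC$ is nonzero. An orientation-preserving diffeomorphism of $(Y,L^*)$ that preserves each oriented based component acts on it with degree zero.
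\end{lem}

\begin{proof}
Suppose that $\psi\in\pi_2(\xs,\xs)$ represents $h[S]$. Then
\begin{equation}\label{eq:periodic}
n_{z_i}-n_{w_i}=hn_i,\qquad n_{z_*}-n_{w_*}=-h,\qquad\mu(\psi)=2kh+2n_{w_*}+2\textstyle\sum_in_{w_i}.
\end{equation}
Since $\deg(\sV^{\bn}\sB^{-1})=(-2k;0)$, we get $(\mu(\psi);0)+\deg\wt(\psi)=0$. So the grading is well defined.

Setting $\sV_i=\sB=1$ gives a complex with homology $HF^-(S^1\times S^2,\frt_k)$. This is $\F[U]^2$ for $k=0$ and $\F[U]/(1+U^k)$ for $k>0$. Hence $\cC$ is not contractible, and $H_*(\cC)\ne0$ by Lemma~\ref{lem:tensor}.

The maps that relate different diagrams are homogeneous, because the classes counted by each of them differ by splicing disks. A homogeneous automorphism of $H_*(\cC)$ has degree zero, since it acts on the quotient of $H_*(\cC)$ by all the variables, which is nonzero and finite dimensional.
\end{proof}

We fix a lift of this relative grading. It will be adjusted once, at the end of Section~\ref{sec:large}.

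\section{2-handle maps to the dual knot}\label{sec:maps}

Let $M'$ be a parallel copy of $M$, bounding a disk parallel to $D$. Let $O$ be a small meridian of $M'$ with $\lk(O,M')=-1$, carrying the variables $\sA,\sB$. We perform all twists in a neighborhood of $D$ that misses $O$ and the disk of $M'$.

Put $Z=\sA\sB$. Let $C_m\subset\CFL(L_m\sqcup O)$ be the summand in which the Alexander grading of $O$ is zero. It is a finitely generated complex over $R_\ell[Z]$. By (F3),
\begin{equation}\label{eq:cone}
C_m\simeq\operatorname{Cone}\bigl(Z+\sU_1\sV_1\colon\CFL(L_m)[Z]\to\CFL(L_m)[Z]\bigr),
\end{equation}
and the birth map $\CFL(L_m)\to C_m$ is a homotopy equivalence over $R_\ell$. It commutes with each $\phi_j$ by (F1). We use it to identify $H_*(C_m)$ with $\HFL(L_m)$.

Attach a $0$-framed $2$-handle along $M'$. This gives a cobordism $W'_m$ from $(S^3,L_m\sqcup O)$ to a pair $(Y_m,L_m^*)$, in which $O$ has become the dual knot. There is a unique $\spinc$ structure on $W_m'$ with $\langle c_1,[S]\rangle=2k$. Let
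\[
\Psi_m\colon C_m\longrightarrow\CFL(Y_m,L^*_m,\frt_k)
\]
be the restriction of its cobordism map.

\begin{prop}\label{prop:slide}
There are diffeomorphisms of based links $(Y_{m+1},L^*_{m+1})\cong(Y_m,L^*_m)$ under which $\Psi_{m+1}\circ\phi_{k+j}\simeq q_j\Psi_m$ for every $j\in\Z$.
\end{prop}

\begin{proof}
The composite $X=W'_{m+1}\circ W_m$ is obtained by attaching handles along $(M,-1)$ and $(M',0)$. The intermediate manifold is $S^3$. Hence $\Psi_{m+1}\circ\phi_{k+j}$ is induced by a single $\spinc$ structure on $X$, with
\[
\langle c_1,E\rangle=2(k+j)+1,\qquad\langle c_1,[S]\rangle=2k .
\]
The annulus between $M$ and $M'$ misses $L_m$ and meets $O$ once. Sliding $M$ over $M'$ therefore turns it into a $(-1)$-framed meridian of $O$, bounding a disk that misses $L_m\cup M'$. Its class $E'=E-[S]$ meets $O\times[0,1]$ once positively, and $\langle c_1,E'\rangle=2j+1$.

So, relative to its incoming end, $X$ is the blow-up of $W'_m$ at a point of $O\times[0,1]$. We may take this point on a dividing arc. The induced identification of the outgoing ends does not depend on $j$.

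Remove a small ball around this point from $W'_m$. This creates a second incoming end, a doubly based unknot in $S^3$. Filling it with $(B^4,D^2)$ recovers $W'_m$ and inserts the element $1\in\Lambda$. To obtain $X$, we fill it instead with $(B^4,D^2)$ followed by the full-twist cobordism of the unknot along its meridian. By \eqref{eq:unknot}, this inserts $q_j$. The claim follows from (F1) and linearity over $\Lambda$.
\end{proof}

We use these diffeomorphisms to regard every $\Psi_m$ as a map to $\cC$. Since $q_0=1$, they induce a map $\cH^k_M(L)\to H_*(\cC)$.

\section{Large surgery on the dual knot}\label{sec:large}

\subsection{The Heegaard triple}
Choose a diagram $(\Sigma,\as,\bs)$ for $(Y,L^*)$ in which $\beta_0\in\bs$ is a meridian of $M^*$, and $w_*,z_*$ are the ends of a short arc that crosses $\beta_0$ once and meets no other curve.

A periodic domain is required to vanish at $w_1,\dots,w_\ell,w_*$. Strong $\frt_k$-admissibility means that each nonzero periodic domain $\cP$ with $\langle c_1(\frt_k),H(\cP)\rangle=2r\ge0$ has a multiplicity greater than $r$. For a triple, the same condition is imposed on sums of doubly periodic domains \cite{OSdisks,ZemTQFT}. We arrange strong $\frt_k$-admissibility by winding the $\alpha$ curves away from the basepoints and the short arc. This diagram is now fixed for all $m$.

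Given integers $p,p'\ge2$, identify a neighborhood of $\beta_0$ with
\[
N=[-p',p]\times\R/\Z,
\]
with coordinates $(u,\theta)$. We arrange that $\beta_0=\{u=0\}$, that $w_*=(\epsilon,\frac12)$ and $z_*=(-\epsilon,\frac12)$ for a small $\epsilon>0$, and that $\as\cap N$ consists of arcs on which $\theta$ is a constant different from $0$ and $\frac12$. Let $\gamma_0$ be the closed curve formed by the spiral $\{\theta\equiv u\}\subset N$ and by an arc outside $N$. The arc is chosen disjoint from $\bs$ and independent of $p,p'$.

The curve $\gamma_0$ is a longitude of $M^*$. We choose the direction of $\theta$ so that each additional turn increases its framing by one. Up to a common sign, the meridian and longitude of $M^*$ are $\lambda_M$ and $-\mu_M$. Thus $(-1/m)$-surgery on $M$ is $(+m)$-surgery on $M^*$. We choose the outer arc so that $\gamma_0$ has this slope for $m=p+p'$.

For each other curve $\beta_i$, let $\gamma_i$ be a small translate meeting $\beta_i$ twice, inside a thin annulus $N_i$. Let $\cT_i$ be the difference of the two bigons between $\beta_i$ and $\gamma_i$. We call $N$ and the $N_i$ \emph{the annuli}; they are pairwise disjoint. Every region of $(\Sigma,\as,\bs)$ contains points outside the annuli.

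The diagram $(\Sigma,\as,\gs)$ represents $(S^3,L_m\sqcup O)$. Since $w_*$ and $z_*$ lie in one of its regions, $C_m$ is freely generated over $R_\ell[Z]$ by $\mathbb T_\alpha\cap\mathbb T_\gamma$. The triple $(\Sigma,\as,\gs,\bs)$ is subordinate to a bouquet for the knot with meridian $\gamma_0$ and framing $\beta_0$, which is $(M',0)$. The arc from $w_*$ to $z_*$ in the complement of $\gs\cup\beta_0$ runs parallel to $\gamma_0$, so $O$ is a meridian of this knot. The triple therefore represents $W'_m$. The top generator $\Theta\in\mathbb T_\gamma\cap\mathbb T_\beta$ consists of $(0,0)\in N$ and the top points of the $\gamma_i\cap\beta_i$.

\begin{lem}\label{lem:periodic}
Let $\cQ$ be a domain whose boundary is a linear combination of the closed curves of the triple. Then $\cQ=\cP+\sum t_i\cT_i$, where $\partial\cP$ is a combination of $\alpha$ and $\beta$ curves. The triple is strongly admissible for all $p,p'$.
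\end{lem}

\begin{proof}
Subtracting multiples of the $\cT_i$ removes each $\gamma_i$ with $i\ne0$ from $\partial\cQ$. The coefficient of $\gamma_0$ is zero, because $\gamma_0$ generates $H_1(Y)=H_1(\Sigma)/\langle\as,\bs\rangle\cong\Z$. This gives the decomposition.

The domains $\cQ$ and $\cP$ represent the same class in $H_2(W'_m)$, and every multiplicity of $\cP$ is a multiplicity of $\cQ$. So if $\cP\ne0$, the admissibility condition for $\cQ$ follows from that for $\cP$. If $\cP=0$ and $\cQ\ne0$, the class is zero and $\cQ$ has multiplicities of both signs.
\end{proof}

Thus $\Psi_m$ counts the index zero triangles in $\pi_2(\ys,\Theta,\xs)$ with $\frs_{\ws}(\xs)=\frt_k$. The triple may identify the outgoing end with $(Y,L^*)$ differently from Section~\ref{sec:maps}. By Lemma~\ref{lem:grading}, this changes $\Psi_m$ only by an automorphism of degree zero.

Since $H_1(\Sigma)/\langle\as,\gs\rangle=0$, the set $\pi_2(\ys,\Theta,\xs)$ is never empty. All such classes with $\xs$ in $\frt_k$ have the same $\spinc$ structure, so they differ by splicing disks. Consequently
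\begin{equation}\label{eq:pullback}
\deg\ys:=\deg\xs+(\mu(\psi);0)+\deg\wt(\psi),\qquad\psi\in\pi_2(\ys,\Theta,\xs),\quad\frs_{\ws}(\xs)=\frt_k,
\end{equation}
is independent of $\xs$ and $\psi$. It agrees with the usual grading on $C_m$ up to a shift, and it gives $\Psi_m$ degree zero. We use \eqref{eq:pullback} in the rest of this section.

\subsection{Small triangles}
Suppose that the $\gamma_0$-coordinate of $\ys$ lies in $N$. Moving each coordinate of $\ys$ along its $\alpha$ arc within the annuli gives a generator $\xs\in\mathbb T_\alpha\cap\mathbb T_\beta$. Write its $\beta_0$-coordinate as $(0,\theta_0)$ with $|\theta_0|<\frac12$. The $\gamma_0$-coordinate of $\ys$ is then at $u_0=\theta_0+j$ for some $j\in\Z$, and we write $\ys=(\xs,j)$. Every pair $(\xs,j)$ with $|j|<\min(p,p')$ occurs. We call $\ys$ \emph{principal} if $\ys=(\xs,j)$ with $\frs_{\ws}(\xs)=\frt_k$.

The \emph{small triangle} $\psi_{\ys}\in\pi_2(\ys,\Theta,\xs)$ has one piece in each annulus. In $N$ it is the projection of the Euclidean triangle with vertices $(0,0)$, $(u_0,u_0)$, $(0,u_0)$. In $N_i$ it is the part of a thin bigon between $\Theta$ and the relevant $\alpha$ arc. For our direction of winding these triangles are positively oriented, exactly as in the large positive surgery formula \cite[Section~4]{OSknots}. Each piece lifts to an embedded triangle in the universal cover of its annulus. So $\mu(\psi_{\ys})=0$, and $\psi_{\ys}$ has a unique holomorphic representative by the Riemann mapping theorem. Its weight is
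\[
e_j=\begin{cases}\sA^j,&j\ge0,\\ \sB^{-j},&j\le0.\end{cases}
\]
The elements $e_j\xs$, with $j\in\Z$ and $\xs$ in $\frt_k$, form a basis of $\cC$ over $R_\ell[Z]$.

\subsection{The grading estimate}
We write $O(1)$ for a quantity bounded independently of $p$, $p'$, and the generator under consideration.

\begin{lem}\label{lem:estimate}
For every $\ys\in\mathbb T_\alpha\cap\mathbb T_\gamma$ there are integers $c_1,\dots,c_{m-4}$, any two differing by at most one, such that
\[
\deg\ys=\sum_i\deg q_{c_i}+O(1).
\]
If $\ys$ is not principal, at least $\min(p,p')-2$ of these integers are nonzero.
\end{lem}

\begin{proof}
Let $\psi\in\pi_2(\ys,\Theta,\xs)$, with $\xs$ in $\frt_k$. Let $c(u)$ be the drop in the multiplicity of $\psi$ when $\gamma_0$ is crossed at $(u,u)$ in the direction of increasing $u$. This is the multiplicity of $\partial\psi$ along $\gamma_0$. As $u$ increases, it jumps by $+1$ at $u=0$, jumps by $-1$ at the coordinate of $\ys$ if that lies in $N$, and is otherwise constant.

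\emph{Inserting a turn.} Fix an integer $r$ with $1\le r\le p$ and put $c=c(r)$. Cut $N$ along $u=r$ and insert a copy of $[0,1]\times\R/\Z$, with its $\alpha$ and $\gamma$ arcs. This gives the triple for $(p+1,p')$, in which $\ys$ and $\xs$ persist. For $0<\theta<1$, let $f(\theta)$ be the multiplicity of $\psi$ along the cut, so that $f(0^+)=f(1^-)+c$. Define a domain $\psi'$ as follows.
\begin{itemize}
\item On the old part $\{0<u<r\}$ of $N$, it is $\psi+c$.
\item On the inserted square $[0,1]\times(0,1)$, it is $f(\theta)+c$ to the left of $\gamma_0$ and $f(\theta)$ to the right.
\item Elsewhere, it is $\psi$.
\end{itemize}
These multiplicities match along the seams and create no corners. Hence $\psi'\in\pi_2(\ys,\Theta,\xs)$. Its multiplicity along $\gamma_0$ is $c$ on the new turn and is unchanged elsewhere. Also $\wt(\psi')=\sA^c\wt(\psi)$.

To compare indices, we use Sarkar's formula \cite[Theorem~4.1]{Sar}:
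\[
\mu(\psi)=e(\psi)+n_{\ys}(\psi)+n_{\xs}(\psi)+\partial_\beta\psi\cdot\partial_\gamma\psi-\tfrac12|\as| .
\]
Here $e$ is the Euler measure. The point measures and the intersection number are averaged over the four quadrants at each crossing, and an embedded positive triangle contributes $-\frac14$ to the intersection term.

The Euler measure does not change, by the Gauss--Bonnet theorem: $N$ is flat, the curves in it are straight, and the corners are unchanged. Let $\eta=1$ if $\ys$ has a coordinate in $\{0<u<r\}$, and $\eta=0$ otherwise. Then $n_{\ys}$ increases by $\eta c$, and $n_{\xs}$ increases by $c/2$.

Orient $\beta_0$ as the boundary of $\{u>0\}$. The point $(0,0)$ contributes to the intersection term minus the product of the average multiplicities of $\partial\psi$ along $\beta_0$ and $\gamma_0$ there. The first average increases by $c$, and the second equals $c+\eta-\frac12$. Therefore
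\[
\mu(\psi')-\mu(\psi)=\eta c+\tfrac c2-c\bigl(c+\eta-\tfrac12\bigr)=c-c^2 .
\]
By \eqref{eq:pullback}, the insertion changes $\deg\ys$ by
\[
(c-c^2;0)+c\deg\sA=\deg\bigl(\sA^c(\sA\sB)^{c(c-1)/2}\bigr)=\deg q_c .
\]
The rotation $(u,\theta)\mapsto(-u,-\theta)$ exchanges $\sA$ with $\sB$ and $c$ with $-c$, and so leaves $q_c$ unchanged. The same formula therefore holds for an insertion at a negative integer $r$.

\emph{Conclusion.} The triple with $p=p'=2$ has finitely many generators $\ys$. Fix a class $\psi$ for each. Every generator for $(p,p')$ is obtained from one of them by $p-2$ insertions on the right and $p'-2$ on the left. This proves the formula, with the $c_i$ equal to the values of $c(u)$ on the inserted turns. The function $c(u)$ takes two consecutive values.

Suppose that $\ys$ has no coordinate in $N$. Then $c(u)$ is constant on each half of $N$, and one of the two constants is nonzero. Suppose instead that $\ys=(\xs',j)$. Then $c(u)$ is constant on the half not containing the coordinate of $\ys$. If that constant is zero, $\psi-\psi_{\ys}$ has no boundary on $\gamma_0$. After subtracting multiples of the $\cT_i$, it is a domain from $\xs'$ to $\xs$, so $\ys$ is principal. Thus for a non-principal generator, $c(u)$ is nonzero on an entire half of $N$.
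\end{proof}

\subsection{The isomorphism in high degrees}
Take $p=\lceil m/2\rceil$ and $p'=\lfloor m/2\rfloor$.

\begin{prop}\label{prop:large}
There is a constant $\kappa$ such that, for all $m\ge4$, the map $\Psi_m\colon C_m\to\cC$ is an isomorphism of chain groups in every degree with $\delta>\kappa-m/2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:estimate} and \eqref{eq:degq}, a non-principal generator has $\delta\le-m/2+O(1)$. A basis element $e_j\xs$ of $\cC$ for which the pair $(\xs,j)$ does not occur has $|j|\ge p'$, so it satisfies the same bound. All variables have negative $\delta$. Hence, for suitable $\kappa$, the map
\[
\Psi^0\colon f\cdot(\xs,j)\longmapsto f e_j\xs,\qquad f\text{ a monomial of }R_\ell[Z],
\]
is a bijection between $\F$-bases in degrees $\delta>\kappa-m/2$. It is the contribution of the small triangles to $\Psi_m$. It suffices to prove that $(\Psi^0)^{-1}(\Psi_m+\Psi^0)$ is nilpotent in each such degree.

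Suppose not. Each degree is finite dimensional, so there is a cyclic sequence of basis elements $f_i\ys_i$, with $\ys_i=(\xs_i,j_i)$, and there are nonnegative classes $\psi_i\in\pi_2(\ys_i,\Theta,\xs_{i+1})$, such that
\[
\psi_i\ne\psi_{\ys_i},\qquad f_i\wt(\psi_i)=f_{i+1}\wt(\psi_{\ys_{i+1}}).
\]
The domain $\cQ=\sum_i(\psi_i-\psi_{\ys_i})$ has no corners and vanishes at every basepoint. Write $\cQ=\cP+\sum t_a\cT_a$ as in Lemma~\ref{lem:periodic}. Since $\cP$ vanishes at $w_*$ and $z_*$, it is null-homologous by \eqref{eq:periodic}. Outside the annuli we have $\cP=\sum\psi_i\ge0$, so $\cP\ge0$ everywhere. Admissibility, applied to $-\cP$, gives $\cP=0$.

Thus every $\psi_i$ is supported in the annuli. In each annulus the coordinates of $\ys_i$ and $\xs_{i+1}$ must then lie on the same $\alpha$ arc, so $\xs_{i+1}=\xs_i$. By Lemma~\ref{lem:periodic} again, $\psi_i-\psi_{\ys_i}$ is a combination of the $\cT_a$. Near the point of $\beta_a\cap\gamma_a$ not in $\Theta$, the domain $\psi_{\ys_i}$ vanishes and $\cT_a$ takes both signs. Since $\psi_i\ge0$, the combination is zero. This contradicts $\psi_i\ne\psi_{\ys_i}$.
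\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The relations are Proposition~\ref{prop:slide}. After increasing $\kappa$ by one, Proposition~\ref{prop:large} shows that $\Psi_m$ is an isomorphism on homology in degrees $\delta>\kappa-m/2$, for the grading \eqref{eq:pullback}. In particular, $\Psi_m$ is nonzero on homology for large $m$, by Lemma~\ref{lem:grading}.

The grading \eqref{eq:pullback} differs from the normalized grading by a shift $d_m$. The map $\phi_k$ preserves the normalized grading, and $\Psi_{m+1}\phi_k=\Psi_m\ne0$ for large $m$. So $d_m$ is eventually constant, and we shift the grading of $\cC$ to make this constant zero. The same relation then shows that every $\Psi_m$ preserves the normalized grading on homology. Enlarging $\kappa$ takes care of the finitely many small values of $m$. In each fixed degree, $\Psi_m$ is an isomorphism for all large $m$. Hence so is the induced map from the colimit.
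\end{proof}

\begin{cor}\label{cor:quotient}
Let $I\subset R_\ell$ be generated by some of the variables. In each fixed normalized degree, $H_*(\cC/I)\cong H_*(\CFL(L_m)/I)$ for all large $m$.
\end{cor}

\begin{proof}
The variables have negative $\delta$, so Proposition~\ref{prop:large} remains true modulo $I$. The birth map is a homotopy equivalence over $R_\ell$.
\end{proof}

\section{Stabilization and finite generation}\label{sec:stable}

A fixed Alexander degree of $\HFL(L_m)$ contains arbitrarily low Maslov degrees, so Theorem~\ref{thm:stable}(1) does not follow at once from Theorem~\ref{thm:dual}. We must exclude torsion whose Maslov degree tends to $-\infty$ with $m$.

\subsection{A uniform torsion bound}
The \emph{collapsed homology} of $L$ is the $\F[\sU]$-module obtained from $\CFL(L)$ by setting all $\sV_i=0$ and all $\sU_i=\sU$, and taking homology. Let $\Ord(L)$ be the least $r$ such that $\sU^r$ kills its torsion. By conjugation symmetry, exchanging the roles of $\sU$ and $\sV$ gives the same number. The following argument is modeled on the bridge index bound of Juh\'asz, Miller, and Zemke \cite{JMZ}.

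\begin{lem}\label{lem:order}
The numbers $\Ord(L_m)$ are bounded independently of $m$.
\end{lem}

\begin{proof}
Suppose that two links differ by an oriented saddle. By \cite[Proposition~8.3.1]{OSSgrid}, there are maps in both directions between the collapsed homology of one and two copies of that of the other, with both composites equal to $\sU$. So a saddle changes $\Ord$ by at most one. Collapsed homology always has a free summand, so the K\"unneth formula gives $\Ord(L')\le\Ord(L'\#L'')$.

Let $d=|L\cap D|$. Place the closure $T$ of $m$ negative full twists on $d$ strands next to the twist region of $L_m$, with the appropriate orientations. Then $d$ nested oriented saddles join the two twist regions in series and produce $L$. The first saddle produces a connected sum $L_m\#T$. Hence $\Ord(L_m)\le\Ord(L)+d-1$.
\end{proof}

\subsection{Stabilization in an Alexander degree}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(1)]
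Fix $\bfs$, put $s=\sum s_i$, and let $m$ be large. All gradings are normalized, and all bounds below are independent of $m$.

For a generator $\ys$, let $\sigma=\sum c_i$ be the sum of the integers in Lemma~\ref{lem:estimate}. They are all nonnegative or all nonpositive, so $\sum c_i^2\le\sigma^2$. By \eqref{eq:degq},
\[
A_i(\ys)=-n_i\sigma+O(1),\qquad|\gr_{\ws}(\ys)|\le\sigma^2+(2k+1)|\sigma|+O(1).
\]
This has two consequences. First,
\begin{equation}\label{eq:bounded}
\text{a bound on }|A(\ys)|\text{ gives a bound on every component of }\deg\ys .
\end{equation}
Second, since all $n_i$ are positive, there is an $r$ with the following property. If $A(\ys)<s-r$, then $A_i(\ys)<s_i$ for all $i$; we call such $\ys$ \emph{low}. If $A(\ys)>s+r$, then $A_i(\ys)>s_i$ for all $i$; we call such $\ys$ \emph{high}.

Put $Z_i=\sU_i\sV_i$. The summand $C_m(\bfs)$ is free over $\F[Z,Z_1,\dots,Z_\ell]$ on the elements
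\[
\tilde\ys=\prod_i\sU_i^{\max(A_i(\ys)-s_i,0)}\sV_i^{\max(s_i-A_i(\ys),0)}\,\ys .
\]
Let $\overline C=C_m(\bfs)/(Z,Z_1,\dots,Z_\ell)$. We claim that the Maslov degrees of $H_*(\overline C)$ are bounded below.

By \eqref{eq:bounded}, below some fixed Maslov degree $\overline C$ involves only low and high generators. For low $\ys$, the element $\partial\tilde\ys$ is divisible by every $\sV_i$. For high $\ys$, it is divisible by every $\sU_i$. So in these degrees $\overline C$ splits into a low part and a high part.

Let $G$ be the complex over $\F[\sV]$ obtained from $C_m$ by setting $Z=\sU_i=0$ and $\sV_i=\sV$. The differential of the low part counts the disks that miss $\ws$ and $w_*$. Using \eqref{eq:bounded} once more, we see that below a fixed Maslov degree the low part coincides with the part of $G$ in total Alexander degree $s$. By \eqref{eq:cone}, $H_*(G)$ consists of two copies of the collapsed homology of $L_m$, in its $\sV$ version. Decompose it into cyclic graded modules. Each lies in a single Maslov degree.
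\begin{itemize}
\item A free summand survives on setting $\sV=1$, which gives $\widehat{HF}$ of $S^3$ with $\ell+1$ basepoints. Its unnormalized Maslov degree is thus at least $-\ell$. Normalization adds $mk(k+1)\ge0$.
\item The generator of a torsion summand is nonzero in $H_*(G/\sV)$, so it has the bidegree of some $\ys$. If the summand is nonzero in Alexander degree $s$, then $s-\Ord(L_m)\le A(\ys)\le s$. Its Maslov degree is bounded, by Lemma~\ref{lem:order} and \eqref{eq:bounded}.
\end{itemize}
This proves the claim for the low part. For the high part, exchange $\sU$ with $\sV$ and use $\gr_{\zs}$, which equals $\gr_{\ws}-2s$ on $\overline C$. In this case normalization adds $m(n-k)(n-k-1)\ge0$. The claim follows.

Each $Z_i$ is linearly homotopic to $Z$, so it acts by zero on the homology of $C_m(\bfs)/(Z,Z_1,\dots,Z_{i-1})$. It follows that $H_*(C_m(\bfs)/Z)$ injects into $H_*(\overline C)$. Hence there is a $d_0$, independent of $m$, such that
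\[
U\colon\HFL_{d+2}(L_m,\bfs)\longrightarrow\HFL_d(L_m,\bfs)
\]
is an isomorphism for all $d<d_0$. By Theorem~\ref{thm:dual}, for large $m$ the map $\phi_k$ is an isomorphism in Alexander degree $\bfs$ and all Maslov degrees $d\ge d_0$. It commutes with $U$, so it is an isomorphism in the lower Maslov degrees as well.
\end{proof}

\subsection{Finite generation}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(2)]
The first assertion holds because $\cC$ is finitely generated over the Noetherian ring $R_\ell[\sA,\sB]$.

Now suppose that $k=0$ and that $L$ meets $D$ positively. A full twist adds $n(n-1)$ crossings and no Seifert circles. By the genus bound \cite[Theorem~5.1]{OSknots}, \cite[Theorem~1.1]{OSlinks}, the group $\widehat{HFL}(L_m)$ is supported in unnormalized degrees $A\le mn(n-1)/2+O(1)$. By \eqref{eq:degphi}, its normalized degrees are bounded above.

Let $I$ be generated by all the $\sU_i$ and $\sV_i$. By Corollary~\ref{cor:quotient}, $A$ is bounded above on $H_*(\cC/I)$. By the exact sequence for multiplication by $\sA$, it is also bounded above on $H_*(\cC/(I,\sA))$. The latter module is finitely generated over $\F[\sB]$, and $A(\sB)=n>0$. It is therefore finite dimensional, and Lemma~\ref{lem:nakayama}(1) applies.
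\end{proof}

\section{Computation of the colored homology of patterns}\label{sec:patterns}

\subsection{Braid closures}
Let $L$ be the closure of an $n$-strand braid $b$ with axis $M$, and let $k=0$. Put $I=(\sV_1,\dots,\sV_\ell)$, so that $H_*(\CFL(L_m)/I)=HFL^-(L_m)$. We show that the top of this group does not depend on $b$. The diagram we use is formed from two pages of an open book, as in \cite{BVV}.

\begin{lem}\label{lem:line}
Suppose $n\ge2$. The bidegrees $(\gr_{\ws},A)$ of any two nonzero homogeneous elements of $H_*(\cC/I)$ differ by an integer multiple of $(2,n)$.
\end{lem}

\begin{proof}
Two disks bounded by $M$ form a bridge sphere for $L_m$. Write it as the union of a disk $D_w$ containing $w_1,\dots,w_n$, an equatorial annulus, and a disk $D_z$ containing $z_1,\dots,z_n$. Join $w_i$ to $z_i$ by disjoint arcs, each crossing the annulus once. Let $\alpha_1,\dots,\alpha_{n-1}$ bound thin neighborhoods of the first $n-1$ arcs. To obtain the $\beta_i$, perturb the $\alpha_i$, apply $m$ Dehn twists in the annulus, and apply $b$ in $D_z$.

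Count disks missing $\zs$, with one variable for each $w_i$. As a relatively bigraded vector space, the resulting homology is $HFL^-(L_m)$ \cite{MOS}. Admissibility is checked below. In this proof $O(1)$ may depend on $b$, and Alexander gradings on $L_m$ are unnormalized.

\emph{Generators.} Each curve encloses one point of $\ws$ and one of $\zs$. So it lifts to the infinite cyclic cover of the punctured sphere determined by $n_{\zs}-n_{\ws}$. Up to a constant, $A(\xs)$ is therefore a sum of local contributions of the coordinates of $\xs$, each measuring the displacement between two chosen lifts. The equator encloses $n$ points of $\zs$. Thus, for some sign $\varepsilon$, the local contribution is
\[
O(1)\ \text{ in }D_w,\qquad\varepsilon nj+O(1)\ \text{ in the $j$-th twist from }D_w,\qquad\varepsilon nm+O(1)\ \text{ in }D_z .
\]

The sign depends only on the direction of twisting, so we may read it off from $n=2$ and $b=\sigma_1$. After removing empty bigons, we have the standard two-bridge diagram of the positive torus knot $T_{2,2m+1}$. Its generator of maximal Alexander grading is the only one with $\gr_{\ws}=0$, so it is a cycle in $\widehat{CF}(S^3,\ws)$. The extreme generator on the side of $D_z$ is joined to its two neighbors by bigons covering $z_1$ and $z_2$. If it had maximal Alexander grading, these bigons would start at it, and it would not be a cycle. Hence $\varepsilon=-1$.

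Let $A_{\max}$ be the largest Alexander grading of a generator. There are generators with all coordinates in the first twist. So for fixed $r$, every generator with $A\ge A_{\max}-r$ has its coordinates in $D_w$ or in a bounded number of twists adjacent to $D_w$.

The Alexander gradings of all generators lie in an interval of length $mn(n-1)+O(1)$. For large $m$, the link $L_m$ is a fibered positive braid closure, whose fiber has first Betti number $mn(n-1)+O(1)$. Its Alexander polynomial then shows that there are generators in gradings $\pm mn(n-1)/2+O(1)$. Therefore
\begin{equation}\label{eq:Amax}
A_{\max}=mn(n-1)/2+O(1).
\end{equation}

\emph{Domains.} Fix $r$ and let $m$ be large. Let $D'$ be the union of $D_w$ and all but the last two twists. Each curve meets $D'$ in a single arc. So any two generators with $A\ge A_{\max}-r$ are joined by a domain supported in $D'$.

Let $X_i$ and $X_i'$ be the components of the complements of $\as$ and $\bs$, respectively, that contain $z_i$. Any other domain that joins the two generators and misses $\zs$ differs from the first by $\sum t_i(X_i-X_i')$. Outside $D'$, every $X_i$ meets every $X'_j$, so all the multiplicities $t_i-t_j$ occur there. If the domain is nonnegative, the $t_i$ are all equal and the difference vanishes. The same observation proves admissibility.

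It follows that the relatively bigraded complex in gradings $A\ge A_{\max}-r$ is computed inside $D'$. For any two given braids and large $m$, these complexes agree.

\emph{Comparison.} Take $b=\sigma_1\cdots\sigma_{n-1}$. Then $L_m=T_{n,nm+1}$ is an L-space knot of genus $g=mn(n-1)/2$. By the staircase description \cite{OSlens}, its $HFK^-$ in gradings $A>g-nm$ is supported in the bidegrees $(-2j,g-nj)$ with $j\geq0$. Combining this with \eqref{eq:Amax} and the previous step, we obtain the assertion of the lemma for $HFL^-(L_m)$, for any $b$, in any fixed range of normalized degrees and for large $m$. Now apply Corollary~\ref{cor:quotient}.
\end{proof}

\begin{prop}\label{prop:braid}
If $P$ is the closure of a braid with cycle lengths $n_1,\dots,n_\ell$, then $\cH^0(P)\cong\cA_{\bn}$. This module is free over $\Lambda$.
\end{prop}

\begin{proof}
For $n=1$ this follows from \eqref{eq:unknot}. Let $n\ge2$ and $H=\cH^0(P)$. By Lemmas~\ref{lem:line} and~\ref{lem:nakayama}(2), $H$ is free over $\F[\sV_1,\dots,\sV_\ell]$. It has a homogeneous basis whose bidegrees differ by multiples of $(2,n)$.

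In particular, $H$ embeds in its localization at the $\sV_i$. Since $\phi_0$ is an isomorphism after this localization, the latter is $\F[U,\sV_1^{\pm1},\dots,\sV_\ell^{\pm1}]$. So the basis has exactly one element $g_j$ in each Maslov degree $-2j$ with $j\ge0$, and $A(g_j)=A(g_0)-nj$.

Each multi-degree of the localization is at most one dimensional, and $\sA\sB=\sU_i\sV_i=U$ acts injectively. Degrees therefore force $\sA=U\sV^{-\bn}$, $\sB=\sV^{\bn}$, and $\sU_i=\sA\sV^{\bn}/\sV_i$. The nonzero element $\sA^jg_0$ is a multiple of $g_j$ by a monomial in the $\sV_i$. It has the same total Alexander degree as $g_j$, so it equals $g_j$. Thus $H=\cA_{\bn}\,g_0$.

Finally, the monomials in the $\sV_i$ that are not divisible by $\sV^{\bn}$ form a $\Lambda$-basis of $\cA_{\bn}$.
\end{proof}

\subsection{Parallel strands}
For $n$ parallel strands we have $L_m=T_{n,nm}$. We use two known facts. These links are L-space links \cite{GN}, so their homology has no $U$-torsion. Also, $\bigoplus_m\HFL(T_{n,nm})$ is generated, under $R_n$ and the maps $\phi_0,\dots,\phi_{n-1}$, by the generator of the homology of the unlink \cite[Section~1.5]{AGL}. Up to reindexing, the relations of $\cA_{n,k}$ also occur in the summands of Zhang's cabling module, whose freeness is noted in \cite[Lemma~8.2]{Zha}.

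\begin{prop}\label{prop:parallel}
If $P$ consists of $n$ parallel strands, then $\cH^k(P)\cong\cA_{n,k}$. This module is free over $\Lambda$.
\end{prop}

\begin{proof}
By the second fact and Theorem~\ref{thm:dual}, $\cH^k(P)$ is cyclic over $R_n[\sA,\sB]$. By the first fact, it embeds in its localization at $U$. The map $\phi_k$ is an isomorphism after inverting $U$, so this localization is free of rank one over $\F[U^{\pm1},\sV_1^{\pm1},\dots,\sV_n^{\pm1}]$. The actions of $\sA$ and $\sB$ on it are invertible and are determined by their degrees. They are the monomials in the definition of $\cA_{n,k}$, which proves the isomorphism.

For a Laurent monomial $f=U^d\sV_1^{s_1}\cdots\sV_n^{s_n}$, let $\nu_j(f)$ be $d$ plus the sum of the $j$ smallest $s_i$. The monomials with $\nu_k\ge0$ and $\nu_{k+1}\ge0$ span a ring $\cA'$ that contains $\cA_{n,k}$. Multiplication by $\sA$ adds $(1,0)$ to $(\nu_k,\nu_{k+1})$, and multiplication by $\sB$ adds $(0,1)$. So $\cA'$ is free over $\Lambda$ on the monomials with $\nu_k=\nu_{k+1}=0$.

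Let $f$ be such a monomial, and order the indices so that $s_1\le\dots\le s_n$. Then $s_{k+1}=0$ and $d=-(s_1+\dots+s_k)$. Hence
\[
f=\prod_{i\le k}\sU_i^{-s_i}\prod_{i>k}\sV_i^{s_i}\in\cA_{n,k},
\]
and $\cA'=\cA_{n,k}$.
\end{proof}

\section{The colored colimit for general satellites}\label{sec:satellite}

\subsection{Moving the companion to the dual knot}
Let $J\subset S^3$ be a link with a distinguished component $K$, and let $V$ be a tubular neighborhood of $K$. Let $P(J)$ be obtained from $J$ by replacing $K$ with $P(K)$. The following lemma is a form of the light bulb trick.

\begin{lem}\label{lem:bulb}
The oriented link $(S^1\times S^2,P(J)^*)$ is diffeomorphic to the connected sum of $(S^3,J)$ and $(S^1\times S^2,P^*)$ along $K$ and $M^*$. The diffeomorphism is the identity outside $V$.
\end{lem}

\begin{proof}
Put the pattern in a very thin neighborhood of $K$, and put $M$ in the interior of $V$. Choose a ball in $V$ that contains $D$ and meets $K$ in an axis, so that $M$ is an orbit of rotation about this axis. The orbit space of the ball is a half-disk, in which $M$ is an interior point. Zero surgery deletes a small disk around this point and collapses the orbits over its boundary. The new circle of fixed points is $M^*$, and $S$ lies over an arc joining this circle to the axis.

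Cutting along $S$ therefore gives $V$ with two balls removed, both centered on its core. The knot $M^*$ becomes the short arc of the core between the balls, and $K$ becomes the long arc. Since $K$ and $M^*$ meet $S$ with opposite signs, both arcs are oriented as the core is.

Slide one ball along the core, carrying the pattern with it, until $K$ is the short arc and $M^*$ is the long arc. Enclose the two balls and the pattern in a ball $B'\subset V$, and reglue along $S$. Outside $B'$ we see $J$ with an arc removed, with $M^*$ in the place of $K$. Inside $B'$ we see a tangle in a punctured $S^1\times S^2$. This tangle does not depend on $J$, since the whole construction takes place in $V$. Our pair is thus $(S^3,J)\#(Y',L')$ for some $(Y',L')$ independent of $J$. Taking $J$ to be the unknot shows that $(Y',L')=(S^1\times S^2,P^*)$.
\end{proof}

\subsection{The satellite formulas}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
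The diffeomorphism of Lemma~\ref{lem:bulb} preserves the class of $S$, and hence $\frt_k$. Theorem~\ref{thm:dual} and (F4) give
\begin{equation}\label{eq:satellite}
\cH^k(P(J))\cong\HFL(S^1\times S^2,P(J)^*,\frt_k)\cong H_*\bigl(\CFL(J)\otimes_\Lambda\CFL(S^1\times S^2,P^*,\frt_k)\bigr).
\end{equation}
By Theorem~\ref{thm:dual} again, the second tensor factor has homology $\cH^k(P)$. If this is free over $\Lambda$, Lemma~\ref{lem:tensor} gives
\begin{equation}\label{eq:free}
\cH^k(P(J))\cong\HFL(J)\otimes_\Lambda\cH^k(P).
\end{equation}
The map in that lemma is the natural one, so it is linear over all the variables. Now take $J=K$. Cases (1) and (2) follow from Propositions~\ref{prop:braid} and~\ref{prop:parallel}.
\end{proof}

For example, $\HFL(4_1)\cong\Lambda\oplus\Lambda/(\sA,\sB)$. So if $r$ is prime to $n$, the colimit in color $0$ for the $(n,nm+r)$-cables of the figure-eight knot is
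\[
\F[\sA,\sV_1]\oplus\F[\sA,\sV_1]/(\sA,\sV_1^n),\qquad\sU_1=\sA\sV_1^{n-1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:links}]
The twisting cobordisms for different components are supported over disjoint solid tori. Their maps commute by (F1), so the colimit may be taken in one index at a time.

Fix the numbers of twists along $J_2,\dots,J_r$, and let $J'$ be the union of $J_1$ with the corresponding twisted satellites of $J_2,\dots,J_r$. By \eqref{eq:free}, the colimit in the first index is $\HFL(J')\otimes_\Lambda\cH^{k_1}(P_1)$. This isomorphism is built from the maps $\Psi_m$, the diffeomorphisms of Proposition~\ref{prop:slide} and Lemma~\ref{lem:bulb}, and the connected sum cobordism. Each of these is a product away from a neighborhood of $J_1$. By (F1), the isomorphism commutes with the twisting maps of the other components. Tensor products commute with colimits, so repeating the argument for $J_2,\dots,J_r$ gives the stated formula.
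\end{proof}

\begin{thebibliography}{Zem19c}

\bibitem[AGL25]{AGL} A.~Alishahi, E.~Gorsky, and B.~Liu, \emph{Colored knot Floer homology: structures and examples}, arXiv:2508.21776.

\bibitem[Aza25]{Aza} S.~Azarpendar, \emph{Twisting, stabilization and bordered Floer homology}, arXiv:2507.15144.

\bibitem[BVV13]{BVV} J.~Baldwin, D.~S.~Vela-Vick, and V.~V\'ertesi, \emph{On the equivalence of Legendrian and transverse invariants in knot Floer homology}, Geom. Topol. 17 (2013).

\bibitem[CD25]{CD} B.~Cooper and R.~DeYeso III, \emph{Holonomicity from a Heegaard-Floer perspective}, preprint, 2025.

\bibitem[EVZ17]{EVZ} J.~Etnyre, D.~S.~Vela-Vick, and R.~Zarev, \emph{Sutured Floer homology and invariants of Legendrian and transverse knots}, Geom. Topol. 21 (2017).

\bibitem[GN16]{GN} E.~Gorsky and A.~N\'emethi, \emph{Links of plane curve singularities are L-space links}, Algebr. Geom. Topol. 16 (2016).

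\bibitem[Hed05]{Hed05} M.~Hedden, \emph{On knot Floer homology and cabling}, Algebr. Geom. Topol. 5 (2005).

\bibitem[Hed09]{Hed09} M.~Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009).

\bibitem[JMZ20]{JMZ} A.~Juh\'asz, M.~Miller, and I.~Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. 13 (2020).

\bibitem[LC18]{LC} P.~Lambert-Cole, \emph{Twisting, mutation and knot Floer homology}, Quantum Topol. 9 (2018).

\bibitem[MOS09]{MOS} C.~Manolescu, P.~Ozsv\'ath, and S.~Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. 169 (2009).

\bibitem[OS04a]{OSdisks} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004).

\bibitem[OS04b]{OSknots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

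\bibitem[OS05]{OSlens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem[OS06]{OStri} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem[OS08]{OSlinks} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem[OSS15]{OSSgrid} P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.

\bibitem[OSS17]{OSSups} P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).

\bibitem[Ras03]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Roz10]{Roz} L.~Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

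\bibitem[Sar11]{Sar} S.~Sarkar, \emph{Maslov index formulas for Whitney $n$-gons}, J. Symplectic Geom. 9 (2011).

\bibitem[Zem19a]{ZemTQFT} I.~Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019).

\bibitem[Zem19b]{ZemGr} I.~Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).

\bibitem[Zem19c]{ZemSum} I.~Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).

\bibitem[Zha26]{Zha} C.~Zhang, \emph{Cabling formula and colored knot Floer homology}, arXiv:2610.09201.

\end{thebibliography}
\end{document}
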